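\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\h}{{\cal H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\rr}{{\mathfrak R}}
\newcommand{\hh}{{\mathfrak H}}
\newcommand{\Wh}{\widehat W}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Thermal Ionization without the Golden Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich and Merkli proved that the Liouvillian of an idealized atom in a thermal Bose field has no eigenvalues, provided the coupling is weak and Fermi's Golden Rule predicts ionization. We show that the spectrum is purely absolutely continuous at every nonzero coupling and every positive temperature, unless the bound state is decoupled from the continuum. The form factors may be supported in an arbitrarily narrow band far below the ionization energy. If there are several of them, we need a condition which holds, for example, when they are linearly independent at a single frequency. This condition cannot be dropped: under the original hypotheses alone, normal invariant states can occur at any prescribed countable set of couplings bounded away from zero. We also treat the hydrogen atom without the dipole approximation, with a spatial cutoff in the coupling.

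The proofs use asymptotic fields, modular theory and a rigidity theorem for retarded commutators.
\end{abstract}

\section{Introduction}

An atom exposed to black-body radiation should eventually lose its electron. The usual explanation is that a photon of energy above the ionization threshold arrives sooner or later. This is not available if the interaction is cut off below the threshold. Many photons must then be absorbed, and their number grows without bound as the cutoff is lowered. At strong coupling the bare threshold does not even indicate how many are needed. In this paper we prove that ionization takes place regardless.

The atom has a Hamiltonian $H_p$, bounded from below, on a Hilbert space $\h_p$. It is coupled to a massless Bose field at inverse temperature $\beta$ by $\lambda\sum_\alpha G_\alpha\otimes\varphi(g_\alpha)$, with bounded selfadjoint operators $G_\alpha$ and form factors $g_\alpha$. The dynamics is generated by the standard Liouvillian $L$. Normal invariant states exist exactly if $\ker L\neq\{0\}$.

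Fr\"ohlich and Merkli [FM] considered an atom with one bound state, of energy $E<0$, and a continuum. Under two regularity conditions (A1), (A2) and a Golden Rule condition (A3), they showed that $L$ has no eigenvalues for $0<|\lambda|<\lambda_0(\beta)\sim e^{\beta E}$. With Sigal [FMS] they treated Schr\"odinger operators of which finitely many bound states are coupled to the field. Hasler and Siebert [HS] proved $\ker L=\{0\}$ for potentials in $C_0^\infty$ without a zero resonance and for spatially localized couplings. Their positivity condition is imposed at a fixed regularization and does not require resonant photons. Their bound on $|\lambda|$ is uniform at low temperature. All three papers use positive commutators and need $|\lambda|$ small. For finite systems at large coupling see [Mo], and [KMS] for the spin-boson model with small tunneling.

Our {\it main result} is simplest for the atom of [FM] with an interaction $G\otimes\varphi(g)$. For any $g\ne0$ of mild local regularity, any $\lambda\neq0$ and any $\beta$, the operator $L$ is purely absolutely continuous if and only if the bound state is not an eigenvector of $G$. In that case the probability of finding the atom in its bound state tends to zero, for every normal initial state. The same holds for several form factors under Condition (B2) below. One might hope that (A1)--(A3) alone exclude eigenvalues for all $\lambda\ne0$, or at least outside a discrete set. We show that this is false.

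The main step is to prove that an observable commuting with all incoming and outgoing fields is a scalar. Such an observable commutes with the response of the atom to any incoming wave in the band of the form factors. By causality, it commutes with the $n$-th order response to an {\it arbitrary} force, up to energy transfers of order $n$. At bounded energy transfer, its commutator with the full response is therefore a polynomial in the strength of the force. This polynomial is bounded, hence constant. No multi-photon amplitude has to be computed.

Several ingredients are borrowed. Asymptotic fields are constructed as in [HK], and scattering methods for return to equilibrium go back to [Ro]. A non-perturbative analysis of classical systems in a heat bath is given in [JP2]. Retarded commutators and their analyticity come from [LSZ], and our use of them is reminiscent of the theorem of Aks [Ak] that scattering implies production. Other sources are indicated where they are used. We do not treat unbounded $G_\alpha$ or translation invariant couplings, and we obtain no decay rates.

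\medskip
{\it Organization of the paper.} Section \ref{s2} contains the model and the results. In Section \ref{s3} we introduce asymptotic fields and state two abstract theorems, from which the ionization theorems are derived in Section \ref{s4}. Section \ref{s5} lists the facts we quote. The abstract theorems are proven in Section \ref{s6}, the counterexample is built in Section \ref{s7}, and Section \ref{s8} supplies two remaining proofs.

\section{The model and the main results}\label{s2}

\subsection{Definition of the model}

Let $\h_p\ne\{0\}$ be separable, let $H_p$ be selfadjoint and bounded from below, and let ${\cal C}_p$ be a conjugation commuting with $H_p$. We write $k=u\Sigma$ with $\Sigma\in S^2$, and denote by $L_0^2$ the space with norm $\|g\|_0^2=\int(1+|k|^{-1})|g|^2d^3k$. Fix $0<\beta<\infty$. We use the Araki--Woods representation in the form of [JP1], [FM]. Let ${\cal F}$ be the bosonic Fock space over $L^2(\R\times S^2)$, with vacuum $\Omega$, number operator $N$ and $L_f={\rm d}\Gamma(u)$. Put $\varphi(h)=(a^*(h)+a(h))/\sqrt2$, $\Wh(h)=e^{i\varphi(h)}$ and $h_t=e^{itu}h$. For $f\in L_0^2$ let
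\[
(\tau_\beta f)(u,\Sigma)=\sqrt{\frac{u}{1-e^{-\beta u}}}
\begin{cases}\sqrt u\,f(u,\Sigma),&u>0,\\ -\sqrt{-u}\,\overline f(-u,\Sigma),&u<0.\end{cases}
\]
The operators $W(f)=\Wh(\tau_\beta f)$ generate a factor $\mm_f$. The vacuum is cyclic and separating for it, with modular operator $e^{-\beta L_f}$, and $\Wh(e^{-\beta u/2}\tau_\beta f)\in\mm_f'$. The algebra
\[
\mm={\cal B}(\h_p)\otimes1\otimes\mm_f\quad\mbox{on}\quad\h=\h_p\otimes\h_p\otimes{\cal F}
\]
is in standard form, with modular conjugation $J$. We regard ${\cal B}(\h_p)$ as a subalgebra of $\mm$.

Let $G_\alpha=G_\alpha^*\in{\cal B}(\h_p)$ and $g_\alpha\in L_0^2$ be indexed by a finite or countable set. The vectors $v_\alpha=\tau_\beta g_\alpha$ and $v_\alpha'=e^{-\beta u/2}v_\alpha$ satisfy $\|v_\alpha'\|=\|v_\alpha\|\le C_\beta\|g_\alpha\|_0$. With $G'_\alpha={\cal C}_pG_\alpha{\cal C}_p$, set
\begin{gather*}
V=\sum_\alpha G_\alpha\otimes1\otimes\varphi(v_\alpha),\qquad
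V'=JVJ=\sum_\alpha1\otimes G'_\alpha\otimes\varphi(v'_\alpha),\\
L_0=H_p\otimes1-1\otimes H_p+L_f,\qquad L=L_0+\lambda(V-V'),\qquad K=H_p+L_f+\lambda V .
\end{gather*}
We also view $\mm$ and $K$ as acting on $\h_p\otimes{\cal F}$. Condition (B1) is assumed throughout.

\begin{itemize}
\item[(B1)] {\it Regularity.} We have $\sum_\alpha\|G_\alpha\|\,\|g_\alpha\|_0<\infty$. There is an open set ${\cal O}\subset(0,\infty)$ of full measure such that, for each compact interval $I\subset{\cal O}$, the $g_\alpha$ lie in the Sobolev space $H^1(I;L^2(S^2))$ and $\sum_\alpha\|G_\alpha\|\,\|g_\alpha\|_{H^1(I;L^2(S^2))}<\infty$.
\item[(B2)] {\it Independence.} The index set is $\{1,\dots,m\}$. Let $M(u)$ be the matrix with entries $\ip{g_\alpha(u,\cdot)}{g_{\alpha'}(u,\cdot)}_{L^2(S^2)}$. There are nonempty open intervals $I_j\subset{\cal O}$ and vectors $c^j$ with $c^j\in\Ran M(u)$ for all $u\in I_j$, such that the $c^j$ and $\overline{c^j}$ together span $\C^m$.
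\end{itemize}

{\it Remarks.} 1) Condition (B1) admits sharp cutoffs and any infrared behaviour compatible with $g_\alpha\in L_0^2$. It is weaker than the regularity used in [FM].

2) Condition (B2) holds in each of the following cases:
\begin{itemize}
\item[(a)] $m=1$ and $g_1\neq0$;
\item[(b)] the functions $g_\alpha(u_0,\cdot)$ are linearly independent for one $u_0\in{\cal O}$;
\item[(c)] $g_\alpha=\kappa(u)Y_\alpha(\Sigma)$ with $\kappa\ne0$ and the $Y_\alpha$ linearly independent over $\R$.
\end{itemize}
In case (c) the matrix $M+\overline M$ is invertible where $\kappa\ne0$. Real independence can always be arranged by regrouping the terms of $V$.

\medskip
The operators $L$, $K$ and $V$ are essentially selfadjoint on the finite-particle vectors in the domain of their free part. Indeed, the $n$-particle components of a deficiency vector satisfy $\sum_{j\le n}\|\psi_j\|^2\le C\sqrt{n+1}\,\|\psi_n\|\|\psi_{n+1}\|$, and $\sum n^{-1/2}=\infty$ forces $\psi=0$. Truncating the sum and the field operators gives bounded $V_n\in\mm$, for which the corresponding operators converge to $L$ and $K$ on these cores. The identities of bounded perturbation theory therefore persist (compare [FM], [DJP]). Thus $e^{itK}e^{-itL_f}\in\mm$,
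\[
\sigma_t(Y):=e^{itL}Ye^{-itL}=e^{itK}Ye^{-itK},\qquad Y\in\mm,
\]
is an automorphism group of $\mm$, and $e^{itL}$ is its standard implementation. In particular $JLJ=-L$, and every normal invariant state is given by a vector in $\ker L$. On finite-particle vectors the Dyson series for $e^{itL}$ and $e^{itK}$ converge in the graph norm of $N$, their terms being $O(C^n/\sqrt{n!})$.

\subsection{Results on thermal ionization}

A closed subspace of $\h_p$ is called {\it reducing} if it is invariant under all $e^{itH_p}$ and $G_\alpha$. The atom is {\it irreducible} if only $\{0\}$ and $\h_p$ are reducing. We speak of {\it complete ionization} if $L$ is purely absolutely continuous and
\begin{equation}\label{ion}
\lim_{t\to\pm\infty}\omega(\sigma_t(C))=0
\end{equation}
for all normal states $\omega$ on $\mm$ and all compact operators $C$ on $\h_p$. There is then no normal invariant state.

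\begin{theorem}\label{thm1}
Assume (B1), (B2), and let the atom be irreducible. Let $\lambda\neq0$ and $0<\beta<\infty$. If $\tr e^{-\beta H_p}=\infty$, there is complete ionization. Otherwise $\ker L$ is one-dimensional and $L$ is absolutely continuous on its orthogonal complement.
\end{theorem}

The atom of [FM] has $\h_p=\C\varphi_0\oplus L^2(\R_+,de;\hh)$ and $H_p=E\oplus e$, where $E<0$ and $\hh$ is a separable Hilbert space. On the continuum the $G_\alpha$ have kernels $G_\alpha(e,e')\in{\cal B}(\hh)$ whose norms are square integrable. This atom need not be irreducible.

\begin{theorem}[Thermal ionization]\label{thm2}
Assume (B1), (B2). Suppose that $H_p$ has no singular continuous spectrum, that its eigenvalues have finite multiplicity, and that $G_\alpha e^{-itH_p}\xi\to0$ as $t\to\infty$ for $\xi$ in its absolutely continuous subspace. For every $\lambda\ne0$ and $0<\beta<\infty$ the following are equivalent:
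\begin{itemize}
\item[(i)] there is complete ionization;
\item[(ii)] there is no normal invariant state;
\item[(iii)] $e^{-\beta H_p}$ has infinite trace on every nonzero reducing subspace.
\end{itemize}
For the atom of [FM], they hold if and only if $\varphi_0$ is not a common eigenvector of the $G_\alpha$.
\end{theorem}

Next let $\h_p=L^2(\R^3,d^3x)$ and consider the interaction
\begin{equation}\label{nelson}
V=\chi(x)\,\varphi\big(\tau_\beta(ge^{-ik\cdot x})\big).
\end{equation}

\begin{theorem}\label{thm3}
Let $H_p=-\Delta+V_p$, where $V_p\in L^2+L^\infty$ is real and locally bounded outside a finite set. Let $0\ne\chi\in C_0^\infty(\R^3)$ be real. Let $0\neq g\in L_0^2$ be radial, with $|k|^4g\in L^2$, and locally $H^1$ on an open set ${\cal O}\subset(0,\infty)$ of full measure. Then (\ref{nelson}) leads to complete ionization for every $\lambda\neq0$ and $0<\beta<\infty$.
\end{theorem}

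This covers the Coulomb potential with $g=|k|^{-1/2}1_{|k|\le\kappa}$, however small $\kappa>0$ is.

Finally, we recall the hypotheses of [FM]. Condition (A1) asks for $C^4$ form factors which are $O(u^p)$, $p>2$, at zero and $O(u^{-q})$, $q>7/2$, at infinity, with corresponding bounds on the derivatives. Let $\Gamma_\alpha(e)\in\hh$ be the continuum part of $G_\alpha\varphi_0$. Condition (A2) holds if the $\Gamma_\alpha$ and the kernels $G_\alpha(e,e')$ are norm-smooth and compactly supported in $e,e'>0$. In that case (A3) holds if
\begin{equation}\label{fgr}
\int_{-E}^\infty du\int_{S^2}d\Sigma\ \frac{u^2}{e^{\beta u}-1}\Big\|\sum_\alpha\overline{g_\alpha}(u,\Sigma)\Gamma_\alpha(E+u)\Big\|^2>0 .
\end{equation}

\begin{theorem}[Failure without (B2)]\label{thm4}
Let $\lambda_1,\lambda_2,\dots$ be real numbers with $\inf_j|\lambda_j|>0$. There is a model of [FM] with $m=2$ and $\dim\hh=\infty$, satisfying (A1)--(A3), which has a normal invariant state $\omega_j$ at $\lambda=\lambda_j$, for every $j$ and every $\beta$. Moreover $\omega_1(|\varphi_0\rangle\langle\varphi_0|)>0$.
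\end{theorem}

{\it Remark.} The weak coupling theorem of [FM] does not require (B2). Theorem \ref{thm4} shows that its restriction on $\lambda$ cannot be removed without some additional hypothesis. We do not claim that (B2) is the weakest possible one.

\section{Asymptotic fields and two abstract theorems}\label{s3}

\subsection{Asymptotic fields}

Let ${\cal D}\subset L_0^2$ and ${\cal E}\subset L^2(\R\times S^2)$ be the spaces of $L^2(S^2)$-valued $H^1$ functions of $u$ with compact support in ${\cal O}$ and in ${\cal O}\cup(-{\cal O})$, respectively. Both are dense, and $\tau_\beta{\cal D}\subset{\cal E}$. For $h\in{\cal E}$ put
\[
F^h(t)=\lambda\sum_\alpha\big(\IM\ip{h_{-t}}{v_\alpha}\,G_\alpha\otimes1-\IM\ip{h_{-t}}{v'_\alpha}\,1\otimes G_\alpha'\big).
\]
The scalar products are Fourier transforms of $H^1$ functions. By (B1),
\begin{equation}\label{decay}
(1+|t|)\,\|F^h(t)\|\in L^2(\R),\qquad\mbox{hence}\qquad\|F^h(t)\|\in L^1(\R).
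\end{equation}
For an operator-valued function $A$ we write $\tilde A(t)=e^{itL}A(t)e^{-itL}$. If $F$ is integrable and selfadjoint, let $U_F(t,s)$, for $-\infty\le s,t\le\infty$, be the unitary propagator with $\partial_tU_F(t,s)=-i\tilde F(t)U_F(t,s)$.

Let $\Wh_t(h)=e^{itL}\Wh(h_{-t})e^{-itL}=e^{itL}e^{-itL_0}\Wh(h)e^{itL_0}e^{-itL}$. We differentiate the last expression between finite-particle vectors, using the Dyson series and $[\varphi(v),\Wh(h)]=\IM\ip hv\Wh(h)$. This gives $\partial_t\Wh_t(h)=i\Wh_t(h)\tilde F^h(t)$, that is,
\begin{equation}\label{cook}
\Wh_t(h)^*\,\Wh_s(h)=U_{F^h}(t,s).
\end{equation}
Hence the norm limits $\Wh_\pm(h)=\lim_{t\to\pm\infty}\Wh_t(h)$ exist. They satisfy the Weyl relations and $e^{itL}\Wh_\pm(h)e^{-itL}=\Wh_\pm(h_t)$. By (\ref{cook}), the group $s\mapsto\Wh_\pm(sh)$ has the generator
\begin{equation}\label{gen}
\varphi_\pm(h)=\varphi(h)+\int_0^{\pm\infty}\tilde F^h(t)\,dt .
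\end{equation}

For $f\in{\cal D}$ we write $W_\pm(f)=\Wh_\pm(\tau_\beta f)\in\mm$ and
\[
F_f(t)=F^{\tau_\beta f}(t)=-\lambda\sum_\alpha\IM\ip{g_\alpha}{e^{-it|k|}f}\,G_\alpha\in{\cal B}(\h_p).
\]
Our central object is the $\sigma_t$-invariant von Neumann algebra
\[
\rr=\{X\in\mm\ |\ [X,W_+(f)]=[X,W_-(f)]=0\mbox{ for all }f\in{\cal D}\}.
\]

\begin{theorem}\label{abs1}
Suppose that $\rr=\C1$.
\begin{itemize}
\item[(a)] If $\tr e^{-\beta H_p}=\infty$, then $L$ is purely absolutely continuous. This remains true if the data $(\h_p,H_p,G'_\alpha)$ in the second tensor factor are replaced by any others obeying (B1).
\item[(b)] If $\tr e^{-\beta H_p}<\infty$, the singular subspace of $L$ equals $\ker L$ and is one-dimensional.
\end{itemize}
\end{theorem}

The next proposition provides a substitute for the equilibrium state. It needs no assumption on $\rr$.

\begin{proposition}\label{weight}
There is a faithful normal semifinite weight $\Phi$ on $\mm$ with modular group $\sigma_{-\beta t}$, which is finite if and only if $\tr e^{-\beta H_p}<\infty$. If $L$ is purely absolutely continuous, then (\ref{ion}) holds.
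\end{proposition}

\subsection{The rigidity theorem}

Let ${\cal X}$ be the Bochner space $L^1(\R;{\cal B}(\h_p))$, and let ${\cal A}\subset{\cal X}$ be the closed complex span of the $F_f$, $f\in{\cal D}$. These are the forces which the field can exert on the atom. For an open interval $I\subset\R$ set
\[
{\cal S}(I)=\Big\{t\mapsto\int e^{-i\nu t}\phi(\nu)\,d\nu\ \Big|\ \phi\in C_0^\infty(I)\Big\}.
\]
We call $A\in{\cal X}$ a {\it pulse with band $I$}, where $I$ is a bounded nonempty open interval, if $A$ has compact support and $\zeta*A\in{\cal A}$ for all $\zeta\in{\cal S}(I)$. Then $A^*$ is a pulse with band $-I$. Let ${\cal P}$ be the closed span of all pulses. Only the part of a pulse inside its band has to be produced by the field.

For $A,F\in{\cal X}$ with $F=F^*$, define
\[
Q(A)=\int\tilde A(t)\,dt,\qquad Q_\pm^F(A)=\int U_F(t,\pm\infty)^*\,\tilde A(t)\,U_F(t,\pm\infty)\,dt .
\]
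Since $\Wh_t(h)$ commutes with $\tilde A(t)$, equation (\ref{cook}) gives
\begin{equation}\label{conj}
W_\pm(f)^*\,Q(A)\,W_\pm(f)=Q_\pm^{F_f}(A).
\end{equation}
The Dyson expansion reads $Q_-^F(A)=\sum_{n\ge0}R_n(A;F,\dots,F)$. Here $R_0=Q$, and the {\it retarded commutator} $R_n(A;B_1,\dots,B_n)$ is the symmetrization in $B_1,\dots,B_n$ of
\[
i^n\int_{t>t_1>\dots>t_n}[\tilde B_n(t_n),[\cdots[\tilde B_1(t_1),\tilde A(t)]\cdots]]\,dt\,dt_1\cdots dt_n .
\]
Its norm is at most $2^n\|A\|_1\prod_j\|B_j\|_1/n!$.

\begin{theorem}[Rigidity]\label{abs2}
Let $X\in\rr$ and $A,B,F\in{\cal P}$, with $F=F^*$. Then
\[
[X,Q_\pm^F(A)]=[X,Q(A)]\qquad\mbox{and}\qquad[X,R_1(A;B)]=0 .
\]
\end{theorem}

\section{Proof of Theorems \ref{thm1}--\ref{thm3}}\label{s4}

\subsection{Strategy of the proof}

By Theorem \ref{abs1} and Proposition \ref{weight}, the task for an irreducible atom is to show that $\rr=\C1$. We use Theorem \ref{abs2} to prove that $\rr$ commutes with the operators $G_\alpha(t)=\sigma_t(G_\alpha)$, and then apply the following observation. The facts (T1)--(T5) are stated in Section \ref{s5}.

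\begin{proposition}\label{r0}
If the atom is irreducible, every $X\in\rr$ commuting with all $G_\alpha(t)$ is a scalar.
\end{proposition}

{\it Proof.} These $X$ form a $\sigma_t$-invariant von Neumann algebra $\rr_0$. They commute with $U_{F_f}(0,-\infty)$, so by (\ref{cook}) with $W(f)$ for $f\in{\cal D}$, and hence with $\mm_f$. As $\mm_f$ is a factor, $\rr_0\subset{\cal B}(\h_p)$. Thus $\rr_0$ commutes with $e^{isV}$. The Trotter formula for $K-\lambda V$ shows that $\sigma_t(X)=e^{itH_p}Xe^{-itH_p}$ on $\rr_0$.

By (T2), $\sigma_t$ is implemented on $\rr_0$ by a unitary group $w_t\in\rr_0$. Each $w_s$ is fixed by $\sigma_t$. It therefore commutes with $H_p$ and the $G_\alpha$, and is a scalar. So all of $\rr_0$ commutes with $H_p$ and the $G_\alpha$.\qed

\subsection{Proof of Theorem \ref{thm1}}

Let $c=c^j$ and $I=I_j$ be as in (B2). Shrinking $I$, we may assume that $M(u)$ has constant rank on it, so that the pseudo-inverse $M(u)^+$ is locally $H^1$. For $\phi\in C_0^\infty(I)$, the function
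\[
f=u^{-2}\phi(u)\sum_\alpha(M(u)^+c)_\alpha\,g_\alpha
\]
lies in ${\cal D}$, and $\ip{g_\alpha}{e^{-it|k|}f}=c_\alpha\zeta(t)$ with $\zeta(t)=\int e^{-iut}\phi(u)du$. Using $f$ and $if$, and $\lambda\ne0$, we get $\zeta\sum_\alpha c_\alpha G_\alpha\in{\cal A}$. Hence $\theta(t)\sum_\alpha c_\alpha G_\alpha$ is a pulse for each $\theta\in C_0^\infty(\R)$. By (B2), ${\cal P}$ contains $\theta G_\alpha$ for all $\theta\in L^1(\R)$ and all $\alpha$. In particular it contains every $F_f$.

Let $X\in\rr$. By (\ref{conj}) and Theorem \ref{abs2}, $[X,Q(\theta G_\alpha)]$ commutes with all $W_\pm(f)$. Letting $\theta$ tend to a Dirac measure, we obtain
\begin{equation}\label{der}
[G_\alpha,X]\in\rr .
\end{equation}
In the second identity of Theorem \ref{abs2}, let $A$ and $B$ concentrate at times $t>s$. This gives
\begin{equation}\label{comm}
[X,[G_\alpha(t),G_{\alpha'}(s)]]=0 ,
\end{equation}
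which extends to all $s,t$ by antisymmetry and strong continuity.

By (\ref{der}) and (T1), there are selfadjoint $Z_\alpha\in\rr$ with $G_\alpha-Z_\alpha\in\rr'$. Put $Z=\sigma_t(Z_\alpha)$ and $Z'=\sigma_s(Z_{\alpha'})$. They induce the same derivations of $\rr$ as $G_\alpha(t)$ and $G_{\alpha'}(s)$. By (\ref{comm}) and the Jacobi identity, $[Z,Z']$ is central in $\rr$. Therefore
\[
e^{irZ}Z'e^{-irZ}=Z'+ir[Z,Z'],\qquad r\in\R .
\]
The left side is bounded in $r$, so $[G_\alpha(t),Z']=[Z,Z']=0$. By Proposition \ref{r0} the $Z_\alpha$ are scalars. Hence $\rr$ commutes with all $G_\alpha(t)$, and the same proposition gives $\rr=\C1$.\qed

\subsection{Proof of Theorem \ref{thm2}}

Clearly (i) implies (ii). If (iii) fails, Proposition \ref{weight} for the reducing subspace yields a normal invariant state. So (ii) implies (iii).

Assume (iii). Decompose $\h_p=\int^\oplus\h_z\,d\mu(z)$ with respect to a maximal abelian subalgebra of the commutant of $H_p$ and the $G_\alpha$. Almost every fibre $(H_p(z),G_\alpha(z))$ is irreducible [Di, Section 8.5]. Let $S=\{z\,|\,\tr e^{-\beta H_p(z)}<\infty\}$ and $\h_S=\int_S^\oplus\h_z\,d\mu$.

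Decomposing only the first tensor factor of $\h$, we have $L=\int^\oplus L_z\,d\mu$. The preceding proof and Theorem \ref{abs1}(a) show that $L_z$ is absolutely continuous for almost every $z\notin S$. So the singular subspace of $L$ lies in $\h_S\otimes\h_p\otimes{\cal F}$. Since it is invariant under $J$, it lies in
\begin{equation}\label{corner}
\h_S\otimes{\cal C}_p\h_S\otimes{\cal F}.
\end{equation}

Suppose that $H_p$ has a nonzero eigenspace in $\h_S$. This space is finite-dimensional and invariant under $L^\infty(\mu)$. It therefore contains a joint eigenvector of $L^\infty(\mu)$, which is supported on an atom of $\mu$ in $S$. The corresponding fibre contradicts (iii). Hence $H_p$ is absolutely continuous on $\h_S$.

For $z\in S$ the spectrum of $H_p(z)$ is discrete, with eigenprojections $P_e(z)$. For $\xi\in\h_S$, dominated convergence gives
\[
0=\lim_{T\to\infty}\frac1T\int_0^T\|G_\alpha e^{-itH_p}\xi\|^2dt=\int_S\sum_e\|G_\alpha(z)P_e(z)\xi(z)\|^2d\mu(z).
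\]
Thus $G_\alpha=0$ on $\h_S$. On (\ref{corner}) we then have $L=L_0$, which is absolutely continuous there because $H_p$ is so on $\h_S$. With Proposition \ref{weight}, this proves (i).

For the atom of [FM], the Riemann--Lebesgue lemma and dominated convergence give $G_\alpha e^{-itH_p}\xi\to0$ for $\xi\in L^2(\R_+;\hh)$. A subspace violating (iii) is spanned by eigenvectors of $H_p$, so it can only be $\C\varphi_0$.\qed

\subsection{Proof of Theorem \ref{thm3}}

{\it Reduction to (B1).} Take an open cube containing ${\rm supp}\,\chi$, and a test function $\chi_1$ in it which equals $1$ on ${\rm supp}\,\chi$. Expand $\chi_1(x)e^{-ik\cdot x}=\sum_{\alpha\in{\mathbb Z}^3}e_\alpha(x)b_\alpha(k)$ in the real trigonometric basis of the cube. Integration by parts gives $|b_\alpha|+|\nabla b_\alpha|\le C(1+|k|)^4(1+|\alpha|)^{-4}$. So (\ref{nelson}) satisfies (B1), with $G_\alpha=\chi e_\alpha$ and $g_\alpha=gb_\alpha$. Disjoint translates of a test function have bounded energy, so $\tr e^{-\beta H_p}=\infty$.

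\smallskip
{\it Irreducibility.} Let $P$ project onto a reducing subspace, and let $B$ be a ball on whose closure $\chi\ne0$. Then $P$ commutes with $L^\infty(B)$, so it acts on $L^2(B)$ as an indicator function. It also preserves $\Dom(H_p)=H^2$, which consists of continuous functions. The indicator is therefore constant. After replacing $P$ by $1-P$ if necessary, all $\psi\in\Ran P$ vanish on $B$.

If such a $\psi$ has bounded spectral support, then $w(y,\cdot)=\cosh(y\sqrt{H_p})\psi$ is an $H^2_{\rm loc}$ solution of $(\partial_y^2+\Delta)w=V_pw$ vanishing on $\R\times B$. Unique continuation for locally bounded potentials [RS, Appendix to XIII.13] applies on the connected complement of finitely many lines in $\R^4$, and gives $w=0$. Hence $P=0$.

\smallskip
{\it Pulses.} Let $I\subset{\cal O}$ be a bounded open interval on which $g\neq0$. Take $f=\phi(u)Y(\Sigma')/(u^2\overline g(u))$ with $\phi\in C_0^\infty(I)$, and also $if$. Then ${\cal A}$ contains $\chi(x)\int Y(\Sigma')\zeta(t-\Sigma'\cdot x)d\Sigma'$, for $\zeta\in{\cal S}(I)$. Letting $Y$ concentrate at a point $\Sigma$, we get $\chi(x)\zeta(t-\Sigma\cdot x)\in{\cal A}$. Therefore $\chi(x)\theta(t-\Sigma\cdot x)$ is a pulse, for every $\theta\in C_0^\infty(\R)$ and $\Sigma\in S^2$.

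Theorem \ref{abs2} thus allows us to use arbitrarily high frequencies, whatever the support of $g$. The following is proven in Section \ref{s8}.

\begin{proposition}\label{hf}
There is a dense subspace of $\h_p\otimes{\cal F}$ with the following property. Let $\nu\to\infty$ or $\nu\to-\infty$, let $\Sigma_\nu,\Sigma'_\nu\in S^2$, and let $b_\nu,b'_\nu$ converge in $C_0^\infty(\R^4)$. Put $A_\nu=e^{i\nu(\Sigma_\nu\cdot x-t)}b_\nu$ and $B_\nu=e^{-i\nu(\Sigma'_\nu\cdot x-t)}b'_\nu$. Then $\nu^2R_1(A_\nu;B_\nu)+2Q(A_\nu B_\nu)\to0$ strongly on this subspace.
\end{proposition}

Let $X\in\rr$ and $q\perp\Sigma$. Choose $\Sigma_\nu=\Sigma$, and $\Sigma'_\nu$ with $\nu(\Sigma-\Sigma_\nu')\to q$. Let $b_\nu=\chi\,\theta(t-\Sigma\cdot x)$ and $b'_\nu=\chi\,\theta_1(t-\Sigma'_\nu\cdot x)$, where $\theta_1\in C_0^\infty(\R)$ equals $1$ on ${\rm supp}\,\theta$. Then $A_\nu$ and $B_\nu$ are pulses, so $X$ commutes with $R_1(A_\nu;B_\nu)$. Proposition \ref{hf} applies to this operator and to its adjoint $R_1(A^*_\nu;B^*_\nu)$. In the limit,
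\begin{equation}\label{ray}
\big[X,\,Q\big(\chi^2e^{iq\cdot x}\theta(t-\Sigma\cdot x)\big)\big]=0 .
\end{equation}

We finish with the uniqueness argument for the light ray transform, as in [St]. Let $\ell$ be a normal functional and $\rho(w)=\ell([X,Q(\chi^2w)])$. This is continuous in the norm $\int\sup_{x\in{\rm supp}\chi}|w(t,x)|dt$. Superposing (\ref{ray}) over $q$, we see that $\rho$ annihilates $a(x-t\Sigma)$ for all Schwartz functions $a$ and all $\Sigma$.

If $|\mu_0|<|\kappa_0|$, there is a great circle $\Sigma(s)$ with $\kappa_0\cdot\Sigma(0)=\mu_0$ and $\kappa_0\cdot\dot\Sigma(0)\ne0$. Let $w=\int e^{i\kappa\cdot x-i\mu t}\phi(\mu,\kappa)d\mu\,d\kappa$, with a test function $\phi$ supported near $(\mu_0,\kappa_0)$. The substitution $\mu=\kappa\cdot\Sigma(s)$ gives $w=\int a_s(x-t\Sigma(s))ds$, so $\rho(w)=0$. Thus the Fourier transform of $\rho$ vanishes for $|\mu|<|\kappa|$.

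For $\zeta\in{\cal S}(I)$ with any $I$, the distribution $w(x)\mapsto\rho(\zeta\otimes w)$ has compact support, and its Fourier transform vanishes for large $|\kappa|$. It is therefore zero. Hence $X$ commutes with $\sigma_t(\chi^2w)$ for all $t$ and all $w\in C_0^\infty(\R^3)$. Each $G_\alpha$ is a uniform limit of functions $\chi^2w$, so $X$ is a scalar by Proposition \ref{r0}.\qed

\section{Facts from functional analysis}\label{s5}

All weights below are faithful, normal and semifinite.

\begin{itemize}
\item[(T1)] (Kadison--Sakai [BR, Cor.\ 3.2.47].) An everywhere defined $*$-derivation of a von Neumann algebra has the form $i[Z,\cdot\,]$ with $Z=Z^*$ in the algebra.
\item[(T2)] (Borchers--Arveson [BR, Thm.\ 3.2.46].) Let $H$ be bounded from below, and let conjugation by $e^{itH}$ preserve a von Neumann algebra. Then these automorphisms of the algebra are implemented by a unitary group belonging to it.
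\item[(T3)] (Connes [Ta, VIII.3].) For a weight $\Psi$, the map $\Phi\mapsto w_t=[D\Phi:D\Psi]_t$ is a bijection from weights onto strongly continuous unitary $\sigma^\Psi$-cocycles. One has $\sigma_t^\Phi=w_t\sigma_t^\Psi(\cdot)w_t^*$ and $[D(c\Psi):D\Psi]_t=c^{it}$.
\item[(T4)] ([Co], [Ta, VIII--IX].) Work in standard form, and let $\Psi$ be given by a cyclic and separating vector $\Omega_\Psi$. Then $w_t\Delta_\Psi^{it}=\Delta_{\Phi,\Psi}^{it}$, where $\Phi(YY^*)=\|\Delta_{\Phi,\Psi}^{1/2}Y\Omega_\Psi\|^2\in[0,\infty]$. The GNS map $\Lambda$ of $\Phi$, defined for $\Phi(Y^*Y)<\infty$, has dense range and obeys $YJ\Lambda(X)=JXJ\Lambda(Y)$. The standard implementation of $\sigma^\Phi_t$ maps $\Lambda(Y)$ to $\Lambda(\sigma_t^\Phi(Y))$.
\item[(T5)] (F.\ and M.\ Riesz [Ko].) A finite complex measure on $\R$ whose Fourier transform vanishes on a half-line is absolutely continuous. An $L^2$ function supported in a half-line whose Fourier transform vanishes on an interval is zero.
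\end{itemize}

We need two consequences of (T5).

\begin{proposition}\label{riesz}
(a) A finite complex measure $\mu$ with $\hat\mu(t)=\int e^{itx}d\mu\in L^2(0,\infty)$ is absolutely continuous. The same holds for $(-\infty,0)$.

(b) Let $r$ be bounded and continuous on $\R^n$ and supported in $(-\infty,c]^n$. If its Fourier transform vanishes on a nonempty open set, then $r=0$.
\end{proposition}

{\it Proof.} (a) Choose $\rho\in L^2$ with $\hat\rho=\hat\mu\,1_{t>0}$. Since $(x+i)^{-1}=-i\int_0^\infty e^{isx-s}ds$, the transform of the finite measure $(x+i)^{-1}(d\mu-\rho\,dx)$ vanishes for $t>0$. Apply (T5).

(b) Multiply $r$ by a nonzero Schwartz function whose transform has small support around $0$. That function is nonzero almost everywhere. The product is in $L^2$, and its transform vanishes on an open box. Apply (T5) to one variable after the other.\qed

\section{Proof of the abstract theorems}\label{s6}

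{\it Proof of Theorem \ref{abs2}.} We treat $Q_-^F$. For $Q_+^F$ the time ordering is reversed and the argument is the same.

\smallskip
{\it Step 1: forces exerted by the field.} By (\ref{cook}), $X$ commutes with $U_{sF_f}(\infty,-\infty)$ for $s\in\R$. Differentiating at $s=0$ shows that it commutes with $Q(F_f)$. By (\ref{conj}) it commutes with $Q_-^{sF_{f'}}(F_f)$, hence with every Taylor coefficient in $s$. The $F_f$ form a real vector space. Polarization, multilinearity and continuity give
\begin{equation}\label{step1}
[X,R_n(B_0;B_1,\dots,B_n)]=0,\qquad B_0,\dots,B_n\in{\cal A}.
\end{equation}

{\it Step 2: causality.} Let $n\ge1$, let $B_0,\dots,B_n$ be pulses with bands $I_0,\dots,I_n$, and let $\ell$ be a normal functional on $\mm$. We claim that
\begin{equation}\label{step2}
\int\zeta(t)\,\ell\big([X,\sigma_t(R_n(B_0;B_1,\dots,B_n))]\big)\,dt=0,\qquad\zeta\in{\cal S}(I_0+\dots+I_n).
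\end{equation}
Write $T_tB=B(\cdot-t)$ and consider the bounded continuous function
\[
r(t_0,\dots,t_n)=\ell\big([X,R_n(T_{t_0}B_0;T_{t_1}B_1,\dots,T_{t_n}B_n)]\big).
\]
The pulses have compact support and $R_n$ is retarded. So there is a $c$ such that $r=0$ whenever $t_j-t_0>c$ for some $j$. On the other hand, (\ref{step1}) applied to $\zeta_j*B_j$ gives $\int r\prod_j\zeta_j(t_j)=0$ for $\zeta_j\in{\cal S}(I_j)$. Thus the distribution $\hat r(\nu)=\int re^{-i\sum\nu_jt_j}$ vanishes on $I_0\times\dots\times I_n$.

Pass to the variables $t=t_0$ and $s_j=t_j-t_0$. Their dual variables are $e=\nu_0+\dots+\nu_n$ and $\nu_1,\dots,\nu_n$. Every point of $I_0+\dots+I_n$ lies in an open interval $U$ such that, in these variables, $\hat r$ vanishes on $U\times U'$ for some open box $U'\subset\R^n$. For $\zeta\in{\cal S}(U)$, the function
\[
s\mapsto\int\zeta(t)\,r(t,t+s_1,\dots,t+s_n)\,dt
\]
is supported in $(-\infty,c]^n$, and its Fourier transform vanishes on $U'$. By Proposition \ref{riesz}(b) it is zero. Setting $s=0$ and using a partition of unity in $e$, we obtain (\ref{step2}).

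\smallskip
{\it Step 3: a bounded polynomial.} By linearity and continuity we may assume that $A$ is a pulse with band $I_0$, and that $F=\sum_{j=1}^p(A_j+A_j^*)$ with pulses $A_j$ of bands $I_j$. Let $\nu_j$ be the midpoint of $I_j$. For $z\in\C^p$ put $F(z)=\sum_j(z_jA_j+\bar z_jA_j^*)$. Fix a bounded interval $I$ and $\zeta\in{\cal S}(I)$, and set
\[
\Theta(z)=\int\zeta(t)\,\ell\big([X,\sigma_t(Q_-^{F(z)}(A))]\big)\,dt=\sum_{a,b\in{\mathbb N}_0^p}\Theta_{ab}\,z^a\bar z^b .
\]
The series converges absolutely for all $z$. As $F(z)$ is selfadjoint, $\|Q_-^{F(z)}(A)\|\le\|A\|_1$. Hence $\Theta$ is bounded on $\C^p$.

The coefficient $\Theta_{ab}$ is a multiple of the integral in (\ref{step2}), with $A_j$ occurring $a_j$ times and $A_j^*$ occurring $b_j$ times. The sum of the bands is an interval with midpoint $\nu_0+\sum_j(a_j-b_j)\nu_j$ and length at least $(|a|+|b|)\min_j|I_j|$. For fixed $d=a-b$ it contains $I$ for all but finitely many $(a,b)$. Therefore
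\[
\sum_{a-b=d}\Theta_{ab}\,y^{a+b}=\int_{[0,2\pi]^p}e^{-id\cdot\vartheta}\,\Theta(y_1e^{i\vartheta_1},\dots,y_pe^{i\vartheta_p})\,\frac{d\vartheta}{(2\pi)^p}
\]
is a polynomial in $y\in\R^p$. It is bounded, so it is constant. It follows that $\Theta_{ab}=0$ unless $a=b=0$, and $\Theta(1,\dots,1)=\Theta(0)$.

The functions $\zeta$ used here are dense in $L^1(\R)$. Hence the bounded continuous function $\ell([X,\sigma_t(Q_-^F(A)-Q(A))])$ vanishes identically. Setting $t=0$ gives the first assertion. Its first order in $F$ gives the second one for selfadjoint $B$, and then for all $B\in{\cal P}$ by linearity.\qed

{\it Proof of Theorem \ref{abs1}.} Let $P_s$ be the projection onto the singular subspace of $L$, and let $\psi=P_s\psi$ be a unit vector. We show that the state $\omega=\ip\psi{\cdot\,\psi}$ on $\mm$ is a multiple of the weight $\Phi$. The data in the second tensor factor enter only through (\ref{decay}).

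\smallskip
{\it Step 1: $\psi$ is an asymptotic vacuum.} For $h\in{\cal E}$ put $a_\pm(h)=(\varphi_\pm(h)+i\varphi_\pm(ih))/\sqrt2$. By (\ref{gen}) this is a bounded perturbation of $a(h)$, hence closed. Moreover $a_\pm(h)e^{itL}=e^{itL}a_\pm(h_{-t})$. Since $F^{h_{-t}}(s)=F^h(s+t)$,
\[
\|a_+(h_{-t})-a(h_{-t})\|\le\int_t^\infty\big(\|F^h(s)\|+\|F^{ih}(s)\|\big)ds .
\]
The right side is in $L^2(0,\infty)$, by (\ref{decay}) and Hardy's inequality. For $\xi\in\Dom(N^{1/2})$, Plancherel's theorem gives
\[
\int\|a(h_{-t})\xi\|^2dt\le2\pi\sup_u\|h(u,\cdot)\|^2\,\|N^{1/2}\xi\|^2 .
\]
So $t\mapsto\ip{a_+(h)^*\xi'}{e^{itL}\xi}$ is in $L^2(0,\infty)$ for $\xi'\in\Dom(a_+(h)^*)$. By Proposition \ref{riesz}(a), $\ip{a_+(h)^*\xi'}{P_s\xi}=0$. By density this holds for all $\xi$, which means $a_+(h)\psi=0$. Negative times give $a_-(h)\psi=0$.

By the Stone--von Neumann theorem for the mode $h$, we have $\ip\psi{\Wh_\pm(h)\psi}=e^{-\|h\|^2/4}$. Hence $\Wh(h)\Omega\mapsto\Wh_\pm(h)\psi$ extends to an isometry $\Xi_\pm:{\cal F}\to\h$.

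\smallskip
{\it Step 2: a KMS condition.} Fix a sign and $f\in{\cal D}$. Put $A=W_\pm(f)$, $h=\tau_\beta f$ and $h'=e^{-\beta u/2}h$. The function $\psi_f(z)=\Xi_\pm e^{izL_f}\Wh(h)\Omega$ is bounded and continuous for $0\le\IM z\le\beta/2$, and analytic inside. Its boundary values are
\[
\psi_f(t)=\sigma_t(A)\psi,\qquad\psi_f(t+i\beta/2)=\Wh_\pm(h'_t)\psi .
\]
For $Y\in\mm$ define $k_Y(z)=\ip{Y^*\psi}{\psi_f(z)}$ if $0\le\IM z\le\beta/2$, and $k_Y(z)=\ip{\psi_{-f}(\bar z+i\beta)}{Y\psi}$ if $\beta/2\le\IM z\le\beta$. The two expressions agree on the middle line because $\Wh_\pm(h'_t)\in\mm'$. So $k_Y$ is analytic for $0<\IM z<\beta$, is bounded by $\|Y\|$, and satisfies
\[
k_Y(t)=\omega(Y\sigma_t(A)),\qquad k_Y(t+i\beta)=\omega(\sigma_t(A)Y).
\]

{\it Step 3: identification of $\omega$.} Let $P$ be the support of $\omega$, and take $Y=A^*(1-P)$. Then $k_Y$ vanishes on the upper boundary, hence everywhere. So $\omega(A^*(1-P)A)=0$, that is, $(1-P)AP=0$. The same holds for $A^*=W_\pm(-f)$. Thus $P\in\rr=\C1$, and $\omega$ is faithful.

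Let $\theta_t=\sigma^\omega_{-t/\beta}$, and let $Y$ be entire analytic for $\theta$. By the KMS condition for $\theta$, the bounded analytic function $z\mapsto k_{\theta_z(Y)}(z)$ takes the same value at $t$ and at $t+i\beta$. It extends periodically to a bounded entire function, so it is constant. Hence $\omega(Y\theta_{-t}\sigma_t(A))=\omega(YA)$, and by faithfulness $\theta_t(A)=\sigma_t(A)$.

The modular groups of $\omega$ and $\Phi$ thus agree on the $\sigma_t$-invariant set of all $W_\pm(f)$. By (T3), $[D\omega:D\Phi]_t$ lies in $\rr=\C1$, and $\omega=c\,\Phi$.

\smallskip
In case (a) the weight $\Phi$ is infinite, so no such $\psi$ exists. In case (b), $\Phi$ is represented by a cyclic vector $\Omega_\Phi\in\ker L$. Polarization of the identity just proven gives $\ip\psi{Y\Omega_\Phi}=\ip\psi{\Omega_\Phi}\Phi(Y)/\Phi(1)$ for singular $\psi$. So a singular vector orthogonal to $\Omega_\Phi$ is zero.\qed

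\section{Invariant states at strong coupling}\label{s7}

{\it Proof of Theorem \ref{thm4}.} We couple the atom to a field and to its time derivative. The second coupling transports the atom along a family of states, and the first cancels the transitions out of this family. The mechanism is akin to transitionless driving [Be].

Let $E=-1$, $g_1=Cu^3e^{-u}$ and $g_2=iug_1$, with $C>0$ chosen so that $\ip{g_1}{|k|g_1}=2$. Then (A1) holds, $v_2=iuv_1$ and $\ip{v_1}{uv_1}=2$. The coherent vector $e^{-iq\varphi(v_1)}\Omega$ is an eigenvector of $a(h)$ with eigenvalue $-iq\ip h{v_1}/\sqrt2$. It follows that
\begin{equation}\label{coh}
\big(L_f+q\,\varphi(v_2)+q^2\big)\,e^{-iq\varphi(v_1)}\Omega=0,\qquad q\in\R .
\end{equation}
We first treat the single coupling $\lambda=1$, with $\hh=\C h\oplus\C h_*\oplus\ell^2(\{2,3,\dots\})$.

\smallskip
{\it Step 1: a Jacobi matrix.} Choose a unit vector $\xi_0=\frac1{10}\varphi_0+\eta\otimes h$, with $\eta\in C_0^\infty(0,\infty)$, whose spectral measure for $H_p$ has its first five moments close to those of
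\begin{equation}\label{meas}
\tfrac1{100}\,\delta_{-1}+\tfrac{98}{100}\,\delta_1+\tfrac1{100}\,\delta_3 .
\end{equation}
Orthonormalize $\xi_0,H_p\xi_0,H_p^2\xi_0$ to $\xi_0,\xi_1,\xi_2$. The matrix $\ip{\xi_i}{H_p\xi_j}$ is tridiagonal. Its diagonal entries $a_0,a_1,a_2$ are as close to $1$ as we wish, and its off-diagonal entries $b_0,b_1>0$ have $b_0^2$ close to $0.08$ and $b_1^2$ close to $3.92$. So $c=b_0/b_1$ is close to $1/7$. Also $H_p\xi_0=a_0\xi_0+b_0\xi_1$.

Let ${\sf A}$ be the Jacobi matrix on $\ell^2({\mathbb N}_0)$, with basis ${\sf e}_n$, which has diagonal $(a_0,a_1,a_1,\dots)$ and all off-diagonal entries equal to $b_0$. Put $s=(a_0-a_1)/b_0$, so that $|s|<1$. Then $({\sf A}-a_1)/b_0$ is the free Jacobi matrix plus $s|{\sf e}_0\rangle\langle{\sf e}_0|$. By the rank-one resolvent formula, its spectral measure in the cyclic vector ${\sf e}_0$ is
\[
\frac{\sqrt{4-x^2}}{2\pi(1-sx+s^2)}\,dx,\qquad|x|\le2 .
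\]
In particular ${\sf A}\ge a_1-2b_0>0$. We identify $\ell^2({\mathbb N}_0)$ with $L^2([q_-,q_+],w\,dq)$, so that ${\sf e}_0=1$ and ${\sf A}^{1/2}$ is multiplication by $q$. Here $1/w\in L^1$. Hence $(T\phi)(q)=-i\int_{q_-}^q\phi(q')dq'$ defines a bounded operator, and
\begin{equation}\label{volt}
(1-yT)\,e^{-iyq}{\sf e}_0=e^{-iyq_-}{\sf e}_0,\qquad y\in\R .
\end{equation}

{\it Step 2: an isometry $Z$ with $Z^*H_pZ={\sf A}$.} Let $Z_1$ map ${\sf e}_0,{\sf e}_1,{\sf e}_2$ to $\xi_0,\xi_1,c\,\xi_2$, and the other ${\sf e}_n$ to $0$. The matrix ${\sf A}-Z_1^*H_pZ_1$ is supported on the indices $n\ge2$. There it is bounded below by $a_1-c^2a_2-2b_0>0$. So it equals $D^*BD$, where $D={\rm diag}(0,0,\sqrt{1-c^2},1,1,\dots)$ maps into $\ell^2(\{2,3,\dots\})$, and $B$ is bounded with spectrum in $(0,\infty)$.

Choose normalized $\chi_\pm\in C_0^\infty(0,\infty)$, supported to the right and to the left of the spectrum of $B$, respectively. Let $e_\pm=\ip{\chi_\pm}{e\chi_\pm}$. Then
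\[
Y\phi=\chi_-\otimes\Big(\frac{e_+-B}{e_+-e_-}\Big)^{1/2}\phi+\chi_+\otimes\Big(\frac{B-e_-}{e_+-e_-}\Big)^{1/2}\phi
\]
is an isometry with $Y^*H_pY=B$. The ranges of $Z_1$ and $Y$ lie in orthogonal $H_p$-invariant subspaces. So $Z=Z_1+YD$ is an isometry with $Z^*H_pZ={\sf A}$. The bounded operator $S=H_pZ-Z{\sf A}$ satisfies $Z^*S=0$ and $S{\sf e}_0=0$.

\smallskip
{\it Step 3: the interaction.} Since ${\sf A}>0>E$, the vector $\varphi_1=(1-ZZ^*)\varphi_0$ is nonzero. With $\gamma=\chi_+\otimes h_*$, define
\[
G_1=-STZ^*-ZT^*S^*+|\gamma\rangle\langle\varphi_1|+|\varphi_1\rangle\langle\gamma|,\qquad G_2=ZqZ^* .
\]
These operators are bounded and selfadjoint. Their ranges lie in $\C\varphi_0\oplus({\cal N}\otimes\hh)$ for a finite-dimensional space ${\cal N}\subset C_0^\infty(0,\infty)$, so (A2) holds. The $h_*$-components of $\Gamma_1$ and $\Gamma_2$ are $\|\varphi_1\|^2\chi_+$ and $0$. This gives (\ref{fgr}), and hence (A3).

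We have $G_1Z=-ST$ and $G_2Z=Zq$. Let $\Psi=e^{-iq\otimes\varphi(v_1)}({\sf e}_0\otimes\Omega)$. The vector $Z\Psi$ lies in the domains of $H_p$, $L_f$ and $N$, and
\[
KZ\Psi=Z\big(q^2+L_f+q\otimes\varphi(v_2)\big)\Psi+S\big(1-T\otimes\varphi(v_1)\big)\Psi .
\]
The first term vanishes by (\ref{coh}). By (\ref{volt}), the second equals $S{\sf e}_0\otimes e^{-iq_-\varphi(v_1)}\Omega=0$. So $Z\Psi$ defines a normal invariant state. Its value on $|\varphi_0\rangle\langle\varphi_0|$ is the average of $|\ip{\varphi_0}{Ze^{-iyq}{\sf e}_0}|^2$ over a centered Gaussian $y$. This continuous function equals $1/100$ at $y=0$, so the average is positive.

\smallskip
{\it Step 4: countably many couplings.} Repeat the construction in $L^2(\R_+;\hh)$ alone, with (\ref{meas}) shifted by $2$ and without the terms containing $\gamma$. The $a_i$ are now close to $3$, and all inequalities persist. Take the direct sum of the first model, with $G_\alpha$ divided by $\lambda_1$, and of one copy of the second for each $j\ge2$, with $G_\alpha$ divided by $\lambda_j$. This is a model of [FM] with fibre $\bigoplus_j\hh$. Condition (A2) holds because $\sup_j|\lambda_j|^{-1}<\infty$, and (A3) is inherited from the first summand. At $\lambda=\lambda_j$ the $j$-th summand carries a normal invariant state.\qed

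\section{Proofs of two propositions}\label{s8}

{\it Proof of Proposition \ref{weight}.} Choose an orthonormal basis $\xi_l$ of $\h_p$ such that each $\xi_l$ has spectral support for $H_p$ in an interval of length one. Let $p_l=|\xi_l\rangle\langle\xi_l|$, and let $\rho=\sum\rho_lp_l$ be a density matrix with all $\rho_l>0$. The vector $\sum\rho_l^{1/2}\xi_l\otimes{\cal C}_p\xi_l\otimes\Omega$ is cyclic and separating. Its state $\Psi$ has
\[
\Delta_\Psi^{it}=\rho^{it}\otimes({\cal C}_p\rho\,{\cal C}_p)^{-it}\otimes e^{-i\beta tL_f}.
\]
So $w_t=e^{-i\beta tK}e^{i\beta tL_f}\rho^{-it}\in\mm$ is a $\sigma^\Psi$-cocycle. By (T3) it defines a weight $\Phi$ with modular group $\sigma_{-\beta t}$. By (T4),
\[
\Phi(p_l)=\|e^{-\beta K/2}(\xi_l\otimes\Omega)\|^2 .
\]
Jensen's inequality gives $\Phi(p_l)\ge e^{-\beta\ip{\xi_l}{H_p\xi_l}}$, and therefore $\Phi(1)\ge e^{-\beta}\,\tr e^{-\beta H_p}$.

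For the upper bound we use a Dyson expansion in imaginary time, as in [BFS]. For real $z$,
\begin{equation}\label{dyson}
e^{izK}(\xi_l\otimes\Omega)=\sum_{n\ge0}(i\lambda z)^n\sum_{\alpha_1,\dots,\alpha_n}\int_{0\le s_1\le\dots\le s_n\le1}B\xi_l\otimes\phi\ ds,
\end{equation}
where
\begin{align*}
B&=e^{izs_1H_p}G_{\alpha_1}e^{iz(s_2-s_1)H_p}\cdots G_{\alpha_n}e^{iz(1-s_n)H_p},\\
\phi&=\varphi(e^{izs_1u}v_{\alpha_1})\cdots\varphi(e^{izs_nu}v_{\alpha_n})\Omega .
\end{align*}
Wick's theorem expresses $\phi$ through the operators $a^*(e^{izs_ju}v_{\alpha_j})$ and the contractions $\ip{v_{\alpha_i}}{e^{iz(s_j-s_i)u}v_{\alpha_j}}$, $i<j$. These extend analytically to the strip $0\le\IM z\le\beta/2$. There $\|e^{izsu}v_\alpha\|\le\|v_\alpha\|$ for $0\le s\le1$, by convexity and $\|v'_\alpha\|=\|v_\alpha\|$. Counting the terms with $j$ contractions, we get
\[
\|\phi\|\le\sum_{j\le n/2}\frac{n!\,\sqrt{(n-2j)!}}{(n-2j)!\,j!\,2^j}\prod_i\|v_{\alpha_i}\|\le C^n\sqrt{n!}\,\prod_i\|v_{\alpha_i}\| .
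\]
Since $H_p$ is bounded from below, $\|B\|\le C\prod_i\|G_{\alpha_i}\|$ in the strip. The simplex has volume $1/n!$, so (\ref{dyson}) converges locally uniformly on the closed strip. Hence $\xi_l\otimes\Omega\in\Dom(e^{-\beta K/2})$, equation (\ref{dyson}) holds at $z=i\beta/2$, and $\Phi(p_l)<\infty$. At this value of $z$, H\"older's inequality bounds the Hilbert--Schmidt norm of $B$ by $(\tr e^{-\beta H_p})^{1/2}\prod_i\|G_{\alpha_i}\|$. Summing over $l$ gives $\Phi(1)\le C\,\tr e^{-\beta H_p}$.

Now let $L$ be purely absolutely continuous. For $\psi\in\h$ and $\Phi(X^*X)<\infty$, (T4) gives
\[
\ip\psi{\sigma_t(p_l)J\Lambda(X)}=\ip{JX^*J\psi}{e^{itL}\Lambda(p_l)}\to0,\qquad t\to\pm\infty .
\]
So the projections $\sigma_t(p_l)$ tend to zero weakly, and hence strongly. A compact $C$ is the norm limit of $C\sum_{l\le n}p_l$, and (\ref{ion}) follows.\qed

{\it Proof of Proposition \ref{hf}.} Put $\Lambda_f=1+{\rm d}\Gamma(1+|u|)$, and let ${\cal Y}=\Dom(\Delta)\cap\Dom(\Lambda_f)\subset\h_p\otimes{\cal F}$ carry the graph norm. We take the subspace of finite-particle vectors $\xi\in{\cal Y}$.

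On vectors with at most $n$ particles, $\|\Lambda_fV\eta\|\le C\sqrt{n+1}\,\|\Lambda_f\eta\|$. So the Dyson series shows that $\xi_s=e^{-isK}\xi$ is continuous in $\Dom(\Lambda_f)$. The identity $H_p\xi_s=(K-L_f-\lambda V)\xi_s$ holds weakly on a core of $H_p$. Therefore $\xi_s$ is continuous in ${\cal Y}$.

Let ${\cal T}$ be the space of compactly supported functions in $C(\R;{\cal Y})\cap C^1(\R;\h_p\otimes{\cal F})$. Then $\eta_\nu(s)=b_\nu(s)\xi_s$ converges in ${\cal T}$ to some $\eta$. Put $e_\nu=e^{i\nu(\Sigma_\nu\cdot x-s)}$, $p=-i\nabla_x$, $D=K-i\partial_s$ and
\[
m_\nu=\frac{\nu^2\,1_{|p|\le|\nu|/4}}{\nu^2+2\nu\Sigma_\nu\cdot p-\nu},\qquad S_\nu\eta=\int_{t_1}^{t_2}e^{isK}e_\nu\,\eta(s)\,ds .
\]
For $|\nu|\ge4$ the multipliers $m_\nu$ are bounded by $4$, and they tend strongly to $1$ on ${\cal T}$. Since $V$ and $V_p$ commute with $e_\nu$,
\[
\partial_s\big(e^{isK}e_\nu m_\nu\eta_\nu\big)=ie^{isK}e_\nu\big(\nu^2\,1_{|p|\le|\nu|/4}\,\eta_\nu+Dm_\nu\eta_\nu\big).
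\]
Also $\nu^2\|1_{|p|>|\nu|/4}\,\eta_\nu\|\le16\|1_{|p|>|\nu|/4}\,p^2\eta_\nu\|\to0$, uniformly in $s$. Integrating, we find
\[
\nu^2S_\nu\eta_\nu=-i\big[e^{isK}e_\nu\eta_\nu\big]_{t_1}^{t_2}-S_\nu D\eta+o(1),
\]
uniformly in $t_1,t_2$. Applied to a fixed element of ${\cal T}$, the same formula shows that $S_\nu\to0$ on ${\cal T}$. By density this holds on $L^1(\R;\h_p\otimes{\cal F})$, so $S_\nu D\eta\to0$.

The argument applies equally to $B_\nu$. Uniformly in $t$ we obtain
\[
\nu^2\!\int_t^\infty\!\tilde A_\nu(s)\xi\,ds=i\tilde A_\nu(t)\xi+o(1),\qquad
\nu^2\!\int_{-\infty}^t\!\tilde B_\nu(s)\xi\,ds=-i\tilde B_\nu(t)\xi+o(1).
\]
Insert these into
\[
R_1(A_\nu;B_\nu)=i\int dt\,\tilde B_\nu(t)\int_t^\infty\tilde A_\nu(s)\,ds-i\int dt\,\tilde A_\nu(t)\int_{-\infty}^t\tilde B_\nu(s)\,ds .
\]
Since $A_\nu$ and $B_\nu$ are bounded in ${\cal X}$, the proposition follows.\qed

\end{document}
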